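\documentclass[a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{exam}[teo]{Example}
}

\numberwithin{equation}{section}

\newcommand{\cvd}{\hfill$\square$}
\newcommand{\proof}[1]{\noindent\textsc{Proof#1}}
\newcommand{\ND}{N\text{-}D}
\newcommand{\DN}{D\text{-}N}
\newcommand{\dOm}{\partial\Omega}

\title{A short proof of the continuity of Neumann-to-Dirichlet maps with respect to $H$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{secnumdepth}{2}

\begin{abstract}
Rondi proved that $H$-convergence of the coefficient matrices, symmetric or not, implies convergence of the Neumann-to-Dirichlet maps in the $L^2$-$L^2$ operator norm, and lower semicontinuity of several misfit functionals in their natural norms. We derive these results directly from the definition of $H$-convergence, using one comparison function and one energy estimate. The same estimate gives convergence in the stronger $L^2$-$W^{1/2,2}$ norm. We add an elementary example, valid in every dimension, in which the misfit has no minimizer among isotropic conductivities.
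\end{abstract}

\section{Introduction}

Let a conductor with conductivity tensor $A$ occupy a bounded Lipschitz domain $\Omega\subset\mathbb{R}^N$, $N\geq 2$, with outer normal $\nu$. A boundary current $g$ of zero mean generates a potential $v$ satisfying
$$
\left\{\begin{array}{ll}
\mathrm{div}(A\nabla v)=0&\text{in }\Omega\\
A\nabla v\cdot\nu=g&\text{on }\dOm\\
\int_{\dOm}v=0.
\end{array}\right.
$$
The operator $\ND(A):g\mapsto v|_{\dOm}$ is the \emph{Neumann-to-Dirichlet map}. Calder\'on's problem, \cite{Cal}, asks what this map reveals about $A$. Variational methods, such as that of Kohn and Vogelius, \cite{KV}, look for a tensor that minimizes a misfit with the measured data. A minimizing sequence may oscillate, and in general one can only extract from it an $H$-convergent subsequence. Hence one needs to know how boundary maps behave under $H$-convergence.

For symmetric tensors, Alessandrini and Cabib, \cite{AC}, and Faraco, Kurylev and Ruiz, \cite{FKR}, obtained convergence of the Dirichlet-to-Neumann maps in their natural norm under additional conditions near the boundary. Without such conditions this is false, \cite{FKR}. Rondi, \cite{Ron}, showed that neither symmetry nor any condition near the boundary is needed for lower semicontinuity in the natural norms, or for continuity of $\ND$ in the $L^2$-$L^2$ norm. These are Theorems~\ref{lsc} and~\ref{cont} below.

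The proof in \cite{Ron} rests on the theorem of Murat and Tartar that $H$-convergence is insensitive to boundary conditions, \cite[Theorem~1]{MT}. The usual proofs of that theorem, see \cite{All,JKO,Tar}, pass to the limit in products by the div-curl lemma. They then identify the limit flux, either through the transposed matrices or through Minty's monotonicity argument. From this theorem one obtains weak convergence of the solutions, and further extractions of subsequences lead to convergence of the norms. Later, ter Elst, Gordon and Waurick, \cite{EGW}, proved abstract convergence theorems for Dirichlet-to-Neumann operators. Their hypothesis is linked to $H$-convergence by means of the classical theory, \cite[Example~6.7]{EGW}. The recent treatment of general operators and boundary conditions in \cite{BPW} also proceeds through a div-curl lemma.

Our proof of the two theorems uses nothing about $H$-convergence except its definition, and it has no weak limit to identify. Let $A_n$ $H$-converge to $A$, and let $v_n$ and $v$ be the potentials generated by the same current. We compare $v_n$ with
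$$\chi w_n+(1-\chi)v,$$
where $\chi$ is a cut-off function and $w_n$ solves a homogeneous Dirichlet problem for $A_n$, so that the definition applies to it. One energy estimate shows that $v_n$ is close to this function in $W^{1,2}(\Omega)$. Since the function equals $v$ near $\dOm$, the traces of $v_n$ converge \emph{strongly} in $W^{1/2,2}(\dOm)$, where \cite{Ron} has weak convergence. Both theorems follow in a few lines.

The ingredients are classical. The functions $w_n$ are oscillating test functions in the sense of Murat and Tartar, \cite{MT}. Gluing with a cut-off is De Giorgi's device for matching boundary values in $\Gamma$-convergence, \cite{DM}, and it is also standard in error estimates for periodic homogenization, \cite{JKO}. The single integration by parts that we perform is the one behind the elementary case of the div-curl lemma. Strong pointwise convergence of Dirichlet-to-Neumann maps was proved in \cite[Section~2]{FKR} for symmetric coefficients that coincide near the boundary. Our contribution is the observation that one gluing, applied to the solution itself, replaces the whole chain of arguments described above.

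The paper is organized as follows. Section~\ref{prelim} contains the definitions. In Section~\ref{methods} we state the two theorems, deduce the existence of minimizers, and describe an isotropic problem without minimizers. The remaining proofs are in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

We fix $\Omega$ as above and constants $0<\alpha\leq\beta$. The class $\tilde{\mathcal{M}}(\alpha,\beta)$ consists of the measurable real $N\times N$ matrix fields $A$ such that, almost everywhere in $\Omega$,
$$A\xi\cdot\xi\geq\alpha|\xi|^2\quad\text{and}\quad A^{-1}\xi\cdot\xi\geq\beta^{-1}|\xi|^2\quad\text{for any }\xi\in\mathbb{R}^N.$$
The second inequality, applied to $A\xi$, gives $|A\xi|\leq\beta|\xi|$. We denote by $\mathcal{M}_{sym}(\alpha,\beta)$ the symmetric elements of this class, and by $\mathcal{M}_{scal}(\alpha,\beta)$ those of the form $\sigma I_N$, so that $\alpha\leq\sigma\leq\beta$.

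We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ or $L^2(\Omega,\mathbb{R}^N)$, and $\langle\cdot,\cdot\rangle$ for the duality between $W^{-1/2,2}(\dOm)$ and $W^{1/2,2}(\dOm)$. A subscript $\ast$ means zero mean on $\dOm$. In particular,
$$W^{1,2}_0(\Omega)\subset W^{1,2}_\ast(\Omega)=\Big\{\psi\in W^{1,2}(\Omega):\ \int_{\dOm}\psi=0\Big\}.$$
The Poincar\'e and trace inequalities give
\begin{equation}\label{trace}
\|\psi\|_{W^{1/2,2}(\dOm)}\leq C\|\nabla\psi\|_2\quad\text{for any }\psi\in W^{1,2}_\ast(\Omega).
\end{equation}
Here and below $C$ depends only on $\Omega$, $\alpha$ and $\beta$. We shall also use Rellich's theorem and the compactness of the inclusion $L^2_\ast(\dOm)\subset W^{-1/2,2}_\ast(\dOm)$.

\subsubsection{The forward operators}

Let $A\in\tilde{\mathcal{M}}(\alpha,\beta)$, $\varphi\in W^{1/2,2}(\dOm)$ and $g\in W^{-1/2,2}_\ast(\dOm)$. By the Lax--Milgram theorem, there is a unique $u=u(A,\varphi)\in W^{1,2}(\Omega)$ with trace $\varphi$ such that
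$$\int_\Omega A\nabla u\cdot\nabla\psi=0\quad\text{for any }\psi\in W^{1,2}_0(\Omega),$$
and a unique $v=v(A,g)\in W^{1,2}_\ast(\Omega)$ such that
$$\int_\Omega A\nabla v\cdot\nabla\psi=\langle g,\psi\rangle\quad\text{for any }\psi\in W^{1,2}(\Omega).$$
Moreover,
\begin{equation}\label{bounds}
\|u\|_{W^{1,2}(\Omega)}\leq C\|\varphi\|_{W^{1/2,2}(\dOm)},\qquad
\|v\|_{W^{1,2}(\Omega)}\leq C\|g\|_{W^{-1/2,2}(\dOm)}.
\end{equation}
The boundary maps are defined by
$$\ND(A)g=v|_{\dOm},\qquad
\langle\DN(A)\varphi,\psi\rangle=\int_\Omega A\nabla u\cdot\nabla\psi\quad\text{for any }\psi\in W^{1,2}(\Omega).$$
As measured data we fix two arbitrary bounded linear operators
$$\hat\Lambda_D:W^{1/2,2}(\dOm)\to W^{-1/2,2}_\ast(\dOm),\qquad
\hat\Lambda_N:W^{-1/2,2}_\ast(\dOm)\to W^{1/2,2}_\ast(\dOm).$$
For $i=1,2$ we set
$$K_i(A)[\varphi,g]=A^{i/2}\big(\nabla u(A,\varphi)-\nabla v(A,g)\big)\in L^2(\Omega,\mathbb{R}^N).$$
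The Kohn--Vogelius operators of \cite{Ron} are then
$$KD_i(A)\varphi=K_i(A)[\varphi,\hat\Lambda_D\varphi],\qquad KN_i(A)g=K_i(A)[\hat\Lambda_N g,g].$$
As in \cite{Ron}, \emph{whenever $i=1$ the tensors involved are symmetric}.

The \emph{natural norms} are the operator norms with domain $W^{1/2,2}(\dOm)$ for $\DN(A)$ and $KD_i(A)$, with domain $W^{-1/2,2}_\ast(\dOm)$ for $\ND(A)$ and $KN_i(A)$, and with the target spaces indicated above. By \eqref{bounds}, they are bounded uniformly in $A$.

\subsubsection{$H$-convergence}

Let $A_n$, $A\in\tilde{\mathcal{M}}(\alpha,\beta)$. We say that $A_n$ \emph{$H$-converges} to $A$ if, for every $F\in(W^{1,2}(\Omega))^\ast$, the solutions $w_n$, $w\in W^{1,2}_0(\Omega)$ of $-\mathrm{div}(A_n\nabla w_n)=F$ and $-\mathrm{div}(A\nabla w)=F$ satisfy
\begin{equation}\label{Hdef}
w_n\rightharpoonup w\ \text{ in }W^{1,2}_0(\Omega),\qquad
A_n\nabla w_n\rightharpoonup A\nabla w\ \text{ in }L^2(\Omega,\mathbb{R}^N).
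\end{equation}

For the existence of minimizers we need the following classical result, see \cite{MT,All}. It plays no role in the proofs of Theorems~\ref{lsc} and~\ref{cont}.

\begin{teo}\label{compact}
The classes $\tilde{\mathcal{M}}(\alpha,\beta)$ and $\mathcal{M}_{sym}(\alpha,\beta)$ are closed and sequentially compact for $H$-convergence.
\end{teo}

\section{Variational methods of reconstruction}\label{methods}

The next three statements contain Theorems~3.1, 3.2 and~3.3 of \cite{Ron}. In the first two, $A_n$ and $A$ belong to $\tilde{\mathcal{M}}(\alpha,\beta)$ and $A_n$ $H$-converges to $A$.

\begin{teo}\label{lsc}
Let $T(A)$ denote any one of the operators
$$\DN(A)-\hat\Lambda_D,\qquad \ND(A)-\hat\Lambda_N,\qquad KD_i(A),\qquad KN_i(A)\qquad(i=1,2).$$
Then $\|T(A)\|\leq\liminf_n\|T(A_n)\|$ in the natural norm.
\end{teo}

\begin{teo}\label{cont}
We have
$$\lim_n\|\ND(A_n)-\ND(A)\|_{\mathcal{L}(L^2_\ast(\dOm),W^{1/2,2}_\ast(\dOm))}=0.$$
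In particular, $\ND(A_n)\to\ND(A)$ in $\mathcal{L}(L^2_\ast(\dOm),L^2_\ast(\dOm))$. Moreover,
$$\lim_n\|KN_1(A_n)\|_{\mathcal{L}(L^2_\ast(\dOm),L^2(\Omega,\mathbb{R}^N))}
=\|KN_1(A)\|_{\mathcal{L}(L^2_\ast(\dOm),L^2(\Omega,\mathbb{R}^N))}.$$
\end{teo}

\begin{teo}\label{exist}
Each functional $A\mapsto\|T(A)\|$ of Theorem~\textnormal{\ref{lsc}} attains its minimum on $\mathcal{M}_{sym}(\alpha,\beta)$. Except for $KD_1$ and $KN_1$, it also attains its minimum on $\tilde{\mathcal{M}}(\alpha,\beta)$.
\end{teo}

\proof{.} By Theorem~\ref{compact}, a minimizing sequence has a subsequence that $H$-converges in the class. By Theorem~\ref{lsc}, its limit is a minimizer.\cvd

\bigskip

Rondi also showed that minimizers may fail to exist among scalar conductivities, \cite[Example~3.4]{Ron}. His example, set in a disc, relies on the anisotropic uniqueness theorem of \cite{APL} and on the description of all two-phase composites. We do not reprove it. We give instead a different example, which needs neither result and for which two measurements suffice.

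\begin{exam}\label{nonexist}
Let $\Omega\subset\mathbb{R}^N$, $N\geq2$, be any bounded Lipschitz domain, let $\alpha<\beta$, and set
$$m=\frac{\alpha+\beta}{2},\qquad h=\frac{2\alpha\beta}{\alpha+\beta},\qquad \hat A=\mathrm{diag}(h,m,\ldots,m).$$
Let $\hat\Lambda_N=\ND(\hat A)$ and $g_j=\hat Ae_j\cdot\nu\in L^2_\ast(\dOm)$, $j=1,2$, where $e_1,\ldots,e_N$ is the standard basis. Then each of the functionals
\begin{gather*}
\|\ND(A)-\hat\Lambda_N\|_{\mathcal{L}(L^2_\ast(\dOm),L^2_\ast(\dOm))},\qquad
\|KN_1(A)\|_{\mathcal{L}(L^2_\ast(\dOm),L^2(\Omega,\mathbb{R}^N))},\\
\sum_{j=1}^2\int_{\dOm}|\ND(A)g_j-\hat\Lambda_Ng_j|^2
\end{gather*}
has infimum $0$ on $\mathcal{M}_{scal}(\alpha,\beta)$, and none of them attains it.
\end{exam}

\section{Continuity with respect to $H$-convergence}\label{proofs}

Let $A_n$ $H$-converge to $A$ in $\tilde{\mathcal{M}}(\alpha,\beta)$, and fix $\varphi\in W^{1/2,2}(\dOm)$ and $g\in W^{-1/2,2}_\ast(\dOm)$. All the analysis is contained in the following lemma.

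\begin{lem}\label{key}
Let either $y_n=u(A_n,\varphi)$ and $y=u(A,\varphi)$, or $y_n=v(A_n,g)$ and $y=v(A,g)$. Then
$$\|y_n-y\|_{W^{1/2,2}(\dOm)}\to0\quad\text{and}\quad
A_n\nabla y_n\rightharpoonup A\nabla y\ \text{ in }L^2(\Omega,\mathbb{R}^N).$$
\end{lem}

\proof{.} Let $V=W^{1,2}_0(\Omega)$ in the first case and $V=W^{1,2}_\ast(\Omega)$ in the second. In both cases $y_n-y$ is a bounded sequence in $V$, and $p_n=A_n\nabla y_n-A\nabla y$ satisfies
\begin{equation}\label{orth}
\int_\Omega p_n\cdot\nabla\psi=0\quad\text{for any }\psi\in V.
\end{equation}

Given $\varepsilon>0$, choose $\chi\in C^\infty_c(\Omega)$ such that $\|(1-\chi)\nabla y\|_2\leq\varepsilon$. Multiplying $y$ by a second cut-off function, we obtain $w\in W^{1,2}_0(\Omega)$ equal to $y$ near the support of $\chi$. Let $w_n\in W^{1,2}_0(\Omega)$ solve $\mathrm{div}(A_n\nabla w_n)=\mathrm{div}(A\nabla w)$. Then $q_n=A_n\nabla w_n-A\nabla w$ is divergence free. By \eqref{Hdef} and Rellich's theorem,
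$$q_n\rightharpoonup0\ \text{ in }L^2(\Omega,\mathbb{R}^N),\qquad \|w_n-w\|_2\to0.$$

Consider the error
$$d_n=y_n-\big(\chi w_n+(1-\chi)y\big)=y_n-y-\chi(w_n-w).$$
It is bounded in $V$ and has the same trace as $y_n-y$. Since $\chi\nabla w=\chi\nabla y$, the product rule gives
\begin{equation}\label{identity}
p_n=A_n\nabla d_n+\chi q_n+s_n,
\end{equation}
where
$$s_n=(1-\chi)(A_n-A)\nabla y+(w_n-w)A_n\nabla\chi,\qquad\text{so that}\quad\limsup_n\|s_n\|_2\leq2\beta\varepsilon.$$

We multiply \eqref{identity} by $\nabla d_n$ and integrate. The left hand side vanishes by \eqref{orth}. Since $q_n$ is divergence free and $\chi d_n\in W^{1,2}_0(\Omega)$,
$$\int_\Omega\chi q_n\cdot\nabla d_n=-\int_\Omega d_n\,q_n\cdot\nabla\chi.$$
This tends to $0$, because $q_n\rightharpoonup0$ and $\{d_n\}$ is relatively compact in $L^2(\Omega)$. Hence $\alpha\|\nabla d_n\|_2^2\leq\|s_n\|_2\|\nabla d_n\|_2+o(1)$, and therefore
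$$\limsup_n\|\nabla d_n\|_2\leq2\beta\varepsilon/\alpha.$$
By \eqref{trace} and \eqref{identity}, respectively, we conclude that
$$\limsup_n\|y_n-y\|_{W^{1/2,2}(\dOm)}\leq C\varepsilon,\qquad
\limsup_n\Big|\int_\Omega p_n\cdot\eta\Big|\leq C\varepsilon\|\eta\|_2$$
for any $\eta\in L^2(\Omega,\mathbb{R}^N)$. Since $\varepsilon$ is arbitrary, the lemma is proved.\cvd

\begin{prop}\label{pointwise}
As $n\to\infty$,
\begin{enumerate}
\item[\textnormal{(i)}] $\ND(A_n)g\to\ND(A)g$ strongly in $W^{1/2,2}(\dOm)$\textnormal{;}
\item[\textnormal{(ii)}] $\DN(A_n)\varphi\rightharpoonup\DN(A)\varphi$ weakly in $W^{-1/2,2}(\dOm)$\textnormal{;}
\item[\textnormal{(iii)}] $K_2(A_n)[\varphi,g]\rightharpoonup K_2(A)[\varphi,g]$ weakly in $L^2(\Omega,\mathbb{R}^N)$\textnormal{;}
\item[\textnormal{(iv)}] $\|K_1(A_n)[\varphi,g]\|_2\to\|K_1(A)[\varphi,g]\|_2$, if the tensors are symmetric.
\end{enumerate}
\end{prop}

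\proof{.} Item (i) is the convergence of the traces in Lemma~\ref{key}, and (ii) and (iii) follow from that of the fluxes. For (iv), take $\psi=u(A_n,\varphi)-v(A_n,g)$ in the definitions of $\DN(A_n)\varphi$ and $v(A_n,g)$, and subtract. We obtain
$$\|K_1(A_n)[\varphi,g]\|_2^2=\int_\Omega A_n\nabla\psi\cdot\nabla\psi
=\big\langle\DN(A_n)\varphi-g,\ \varphi-\ND(A_n)g\big\rangle,$$
and the same identity holds for $A$. In the last pairing the first entry converges weakly and the second strongly, so we may pass to the limit.\cvd

\bigskip

\proof{ of Theorem~\ref{lsc}.} Let $f$ be a unit vector in the domain of $T(A)$. By Proposition~\ref{pointwise} and the weak lower semicontinuity of norms,
$$\|T(A)f\|\leq\liminf_n\|T(A_n)f\|\leq\liminf_n\|T(A_n)\|.$$
It remains to take the supremum over $f$.\cvd

\bigskip

\proof{ of Theorem~\ref{cont}.} By \eqref{bounds}, the real functions
$$g\mapsto\|\ND(A_n)g-\ND(A)g\|_{W^{1/2,2}(\dOm)}\quad\text{and}\quad g\mapsto\|KN_1(A_n)g\|_2$$
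are Lipschitz on $W^{-1/2,2}_\ast(\dOm)$, uniformly in $n$. By (i) and (iv), they converge pointwise to $0$ and to $\|KN_1(A)g\|_2$, respectively. Hence they converge uniformly on relatively compact sets, and in particular on the unit ball of $L^2_\ast(\dOm)$. Their suprema over this ball therefore converge, which is the assertion.\cvd

\bigskip

We finish with the verification of Example~\ref{nonexist}. The role of laminates in this problem was pointed out in \cite{KV}, and \eqref{wiener} below is the classical pair of arithmetic and harmonic mean bounds, written with their remainders.

\bigskip

\proof{ of Example~\ref{nonexist}.} Let $\sigma_n(x)$ be $\alpha$ or $\beta$ according as the integer part of $nx_1$ is even or odd. By the lamination formula, see \cite{MT,All}, $\sigma_nI_N$ $H$-converges to the diagonal matrix having the harmonic mean $h$ in the direction $e_1$ and the arithmetic mean $m$ in the other directions. This matrix is $\hat A$. Since $KN_1(\hat A)=0$, Theorem~\ref{cont} shows that the three infima are $0$.

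Suppose that one of the functionals vanishes at $\sigma I_N\in\mathcal{M}_{scal}(\alpha,\beta)$. In each case $\ND(\sigma I_N)g_j=\hat\Lambda_Ng_j$ for $j=1,2$. Now $v(\hat A,g_j)$ equals $x_j$ up to a constant. Adding a constant to $v(\sigma I_N,g_j)$, we thus obtain $z_j\in x_j+W^{1,2}_0(\Omega)$ such that
\begin{equation}\label{cauchy}
\int_\Omega(\sigma\nabla z_j-\hat Ae_j)\cdot\nabla\psi=0\quad\text{for any }\psi\in W^{1,2}(\Omega).
\end{equation}
The boundary values give $\int_\Omega\partial_jz_j=|\Omega|$. The choices $\psi=x_j$ and $\psi=z_j$ then give $\int_\Omega\sigma\partial_jz_j=\int_\Omega\sigma|\nabla z_j|^2=\hat A_{jj}|\Omega|$. Expanding the squares, we find
\begin{equation}\label{wiener}
\int_\Omega\sigma|\nabla z_2-e_2|^2=\int_\Omega(\sigma-m),\qquad
\int_\Omega\sigma\Big|\frac{\nabla z_1}{h}-\frac{e_1}{\sigma}\Big|^2=\int_\Omega\Big(\frac1\sigma-\frac1h\Big).
\end{equation}
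We add the first identity to $\alpha\beta$ times the second. The left hand side is nonnegative. Since $m+\alpha\beta/h=\alpha+\beta$, the right hand side is
$$\int_\Omega\frac{(\sigma-\alpha)(\sigma-\beta)}{\sigma}\leq0.$$
Therefore $\sigma\in\{\alpha,\beta\}$ and $\nabla z_2=e_2$ almost everywhere, and \eqref{cauchy} becomes $\int_\Omega(\sigma-m)\partial_2\psi=0$. Every function in $C^\infty_c(\Omega)$ has the form $\partial_2\psi$ with $\psi\in C^\infty(\mathbb{R}^N)$. Hence $\sigma=m$ almost everywhere, which contradicts $\alpha<m<\beta$.\cvd

\end{document}
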